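\documentclass[11pt,oneside]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Nc}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\hs}{\mathsf h}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Common Noise Restores the Central Limit Theorem for\\ Graphon Particle Systems with Lipschitz Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
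\noindent We consider diffusions on a torus that interact along a weighted graph, through a drift that is only Lipschitz for the $1$-Wasserstein distance. Such systems obey a law of large numbers, but their fluctuations need not be Gaussian. We prove that a generic common noise, driven by as few as two Brownian motions and of arbitrarily small intensity, makes the fluctuations conditionally Gaussian for every Lipschitz drift. The theorem holds in every dimension, for measurable graphons, and for degrees that diverge arbitrarily slowly. It rests on a H\"ormander-type averaging estimate that is uniform in the number of particles.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the fluctuations of $n$ diffusions that interact along a weighted graph and are driven by a common Brownian motion as well as by independent ones. The drift of a particle is a nonlinear function of its position and of the weighted empirical measure of its neighbors.

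Laws of large numbers for such systems need little. Lipschitz coefficients and convergence of the graphs in cut norm are enough \cite{BCW,CDP}, and the degrees may diverge slowly \cite{OR}. Bayraktar, He and Kim \cite{BHK} proved a law of large numbers with common noise, for coefficients that are Lipschitz in a Wasserstein-type metric, and named the central limit theorem as a next step.

Known central limit theorems need more. The first extra requirement is differentiability. The classical results \cite{Szn,Tan}, their versions with common noise \cite{BW,DLR,KX}, and those for nonlinear functionals \cite{JT} or singular kernels \cite{WZZ} all concern coefficients that are linear or differentiable in the measure. Some such condition appears unavoidable: the limit is found by linearizing the drift, and a Lipschitz drift can produce non-Gaussian fluctuations (Proposition \ref{prop:counter}). On graphs, a second requirement is that the degrees grow quickly; see \cite{BBW,CLP,LS}. The closest work in this direction is that of Shkolnikov and Yeung \cite{SY}, who prove a universal central limit theorem for non-exchangeable diffusions under a denseness condition with threshold $n^{-1/2}$. That threshold is sharp for fluctuations centered at the mean-field limit.

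Our main result, Theorem \ref{thm:main}, shows that common noise removes the need for differentiability. Suppose that the vector fields carrying the common noise generate a dense Lie algebra. This holds for a generic pair of fields (Proposition \ref{prop:generic}), and it involves neither the drift nor the graph. Then, for \emph{every} Lipschitz drift, the empirical measure has conditionally Gaussian fluctuations of order $n^{-1/2}$ around its conditional mean. The degrees only have to diverge, and the limit depends on the graphs only through their graphon. To our knowledge the statement is new even on the complete graph. It includes dimensions $d\ge3$, where the Wasserstein distance from the empirical measure to its limit is at least of order $n^{-1/d}$. There the drift is evaluated far outside the $n^{-1/2}$-neighborhood of the limit, so that a first-order expansion at the limit would not suffice even if it existed.

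The theorem follows from a stability property, Theorem \ref{thm:stab}. Two uniformly close Lipschitz drifts have close fluctuation fields, although these fields are magnified by $\sqrt n$ and the derivatives of the drifts may be unrelated. This is a form of regularization by noise. In a fixed finite dimension, nondegenerate noise is known to make the derivative of a flow stable under rough perturbations of the drift \cite{FGP}. For mean-field models, common noise has been used to restore uniqueness, with an infinite-dimensional noise \cite{Del} or for interactions through a conditional expectation \cite{CJ}. Here the common noise is finite-dimensional and the drift depends on the whole measure.

The proof shows that the gradient of a uniformly small Lipschitz function averages out in time along the particle system. Perturbations of the common noise can move all particles along any prescribed vector field. This controls collective displacements, by a bound of the asymptotic strong Feller form introduced by Hairer and Mattingly \cite{HM}. The use of brackets comes from Malliavin's proof of H\"ormander's theorem and its infinite-dimensional versions \cite{Nua,Oco}, and Lie algebra density conditions appear in the control of ensembles \cite{AS}. The remaining displacements leave the mean neighborhood measure almost unchanged. For these we resample about $D^{1/3}$ of the $D$ neighbors of a particle, which is enough for a law of large numbers and too few to be detected in total variation. Finally, as in \cite{Due}, we pass from derivatives to fluctuations by a Poincar\'e inequality.

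Our model is narrower than that of \cite{BHK} in several respects. The state space is a torus, the interaction enters through the drift only, the metric is of order one rather than two, the idiosyncratic noise is additive, and the initial laws satisfy a Poincar\'e inequality. For a non-smooth drift we obtain no rate of convergence, and we identify the covariance as the continuous extension of an explicit formula.

\section{Setting}

\subsection{Finite particle system and graphon particle system}

Let $\T=\R^d/(2\pi\mathbb Z)^d$. Fix $T>0$, constants $K,L\ge1$, and smooth vector fields $\sigma_1,\dots,\sigma_m$ on $\T$. The finite system is
\begin{equation}\label{eq:sys}
dX^i_t=b(X^i_t,Z^i_t)\,dt+dB^i_t+\sigma(X^i_t)\,dW_t,\qquad Z^i_t=\sum_{j=1}^n\xi_{ij}\delta_{X^j_t},\qquad 1\le i\le n.
\end{equation}
Here $\sigma\,dW=\sum_l\sigma_l\,dW^l$, and $\xi$ is a deterministic matrix of weights. The $d$-dimensional Brownian motions $B^i$, the $m$-dimensional Brownian motion $W$, and the initial positions $X^i_0\sim\rho^n_i$ are independent. They generate the filtration $(\Fc_t)$. We write $\E_W$ for conditional expectation given the whole path of $W$. The \emph{fluctuation field} is
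\[
\eta^{n,b}_t(\varphi)=\frac1{\sqrt n}\sum_{i=1}^n\big(\varphi(X^i_t)-\E_W\varphi(X^i_t)\big).
\]

A graphon is a symmetric measurable function $G\ge0$ on $[0,1]^2$ with $\int_0^1G_{u,v}\,dv\le K$. Given a measurable family of laws $(\rho_u)$, the graphon system is
\begin{equation}\label{eq:graphon}
dX^u_t=b(X^u_t,Z^u_t)\,dt+dB_t+\sigma(X^u_t)\,dW_t,\qquad Z^u_t=\int_0^1G_{u,v}\,\mathcal L(X^v_t\mid W)\,dv,
\end{equation}
with $X^u_0\sim\rho_u$. The labels interact only through conditional laws, so one Brownian motion $B$ serves for all of them. For Lipschitz $b$, both systems are well posed by Picard iteration.

\subsection{Notations and assumptions}

For a signed measure $\mu$ on $\T$, let
\[
\|\mu\|=\sup\{\langle g,\mu\rangle:\ |g|\le1,\ \mathrm{Lip}(g)\le1\}.
\]
On probability measures the resulting distance is equivalent to the $1$-Wasserstein distance. The set $\Mc_K$ of positive measures of mass at most $K$ is compact. We give $\T\times\Mc_K$ the sum distance.

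Let $\Bc_L$ be the set of drifts $b:\T\times\Mc_K\to\R^d$ whose components are bounded by $L$ and $L$-Lipschitz. A function on $\T\times\Mc_K$ is called \emph{smooth} if it has the form $\beta(x,\langle h,\mu\rangle)$, with $h:\T\to\R^q$ and $\beta$ of class $C^\infty$, for some finite $q$.

The following assumption is in force throughout.

\begin{assumption}\label{ass:net}\
\begin{enumerate}[(i)]
\item The matrix $\xi$ is symmetric. For some $D\ge1$, its entries lie in $[0,1/D]$ and each row has at most $KD$ nonzero entries.
\item For every $i$ and $g\in C^1(\T)$, $\mathrm{Var}_{\rho_i^n}(g)\le L\int|\nabla g|^2\,d\rho^n_i$.
\end{enumerate}
\end{assumption}

Part (ii) allows deterministic initial positions, and densities bounded above and below. Limit theorems are stated under the next assumption.

\begin{assumption}\label{ass:conv}
We have $D=D_n\to\infty$ as $n\to\infty$, and one of the following holds.
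\begin{enumerate}[(i)]
\item The step graphons $G^n_{u,v}=n\xi_{\lceil nu\rceil\lceil nv\rceil}$ converge to a graphon $G$ in the cut norm $\|H\|_\square=\sup_{S,S'}|\iint_{S\times S'}H|$, and $\int_0^1\|\rho^n_{\lceil nu\rceil}-\rho_u\|\,du\to0$.
\item All rows of $\xi$ sum to one, and all $\rho^n_i$ equal a fixed law $\rho$. In this case we put $G\equiv1$ and $\rho_u=\rho$.
\end{enumerate}
\end{assumption}

The weights in \cite{BHK} correspond to $D=n$ and $K=1$. Case (ii) covers every sequence of regular graphs with diverging degree.

The bracket of two vector fields is $[w,w']=(\nabla w')w-(\nabla w)w'$.

\begin{assumption}\label{ass:H}
The Lie algebra generated by $\sigma_1,\dots,\sigma_m$ is dense in $C(\T;\R^d)$ for the uniform norm.
\end{assumption}

This condition is unchanged when $\sigma$ is multiplied by a nonzero constant. For $d=1$ one can take $\sigma_1=1$ and $\sigma_2=\cos x+\cos2x$, which generate all trigonometric polynomials.

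We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and lift paths to $\R^d$ when subtracting them. A constant $C$ may depend on $d,m,T,K,L,\sigma$ and on the moment exponent. Further dependence is indicated by a subscript or stated. Constants never depend on $n$, $D$, $\xi$ or the initial positions. We put $\kappa=I+\xi$ and $\Pi=e^{C\xi}$, where the constant in the exponent may also grow from line to line. These matrices are symmetric, have nonnegative entries, and have row sums at most $C$.

\section{Results}

Proofs are given in the appendices.

\subsection{Preliminaries}

\begin{lem}\label{lem:dense}
The set $\Bc_L$ is compact for the uniform norm, and its smooth elements are dense in it.
\end{lem}

For smooth $b\in\Bc_L$, let $J_{s,t}$ be the Jacobian of the flow of \eqref{eq:sys}, with blocks $J^{ij}_{s,t}=\partial X^i_t/\partial X^j_s$. It solves
\begin{equation}\label{eq:jac}
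dJ^{ij}_{s,t}=\sum_kA^{ik}_tJ^{kj}_{s,t}\,dt+\sum_l\nabla\sigma_l(X^i_t)J^{ij}_{s,t}\,dW^l_t,\qquad J^{ij}_{s,s}=\delta_{ij}I.
\end{equation}
Here $A^{ik}_t$ is the derivative of $b(X^i_t,Z^i_t)$ in $X^k_t$, so that $|A^{ik}_t|\le C\kappa_{ik}$. For $s>0$, let $\nabla^j_s$ be the Malliavin derivative with respect to $B^j$ at time $s$. Let $\nabla^j_0$ be the gradient in $X^j_0$. Then $\nabla^j_sX^i_t=J^{ij}_{s,t}\mathbf 1_{s\le t}$; see \cite[Chapter 2]{Nua}.

\begin{lem}\label{lem:basic}
Let $b,b'\in\Bc_L$, with solutions $X,X'$ built from the same initial positions and noises. Let $2\le p<\infty$ and $0\le s\le t'\le t\le T+1$.
\begin{enumerate}[(i)]
\item $\|X^i_t-X'^i_t\|_p\le C\|b-b'\|_\infty$.
\item If $b$ is smooth, then $\|J^{ij}_{s,t}\|_p\le C\Pi_{ij}$ and $\|J^{ij}_{s,t}-J^{ij}_{s,t'}\|_p\le C\sqrt{t-t'}\,\Pi_{ij}$. Both bounds also hold conditionally on $\Fc_s$.
\item For $p\in\{2,4\}$ and every $\Fc_T$-measurable $\Psi\in L^p$ that has the derivatives $\nabla^j_s\Psi$,
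\[
\|\Psi-\E_W\Psi\|_p^2\le C\sum_j\Big(\|\nabla^j_0\Psi\|_p^2+\int_0^T\|\nabla^j_s\Psi\|_p^2\,ds\Big).
\]
\item For $t\le T$, $\|\eta^{n,b}_t(\varphi)\|_4\le C\|\varphi\|_{C^2}$ and $\|\eta^{n,b}_t(\varphi)-\eta^{n,b}_{t'}(\varphi)\|_4\le C\|\varphi\|_{C^2}\sqrt{t-t'}$.
\end{enumerate}
\end{lem}

\subsection{Averaging by the common noise}

Let $\E_x$ denote expectation for \eqref{eq:sys} started at $x\in\T^n$, and let $\partial_k$ be the gradient in $x_k$. The first estimate treats collective displacements.

\begin{lem}\label{lem:hor}
Suppose that Assumption \ref{ass:H} holds. Let $\eps,t>0$ and let $\mathcal K\subset C(\T;\R^d)$ be compact. For all smooth $b\in\Bc_L$, $x\in\T^n$, $w\in\mathcal K$ and $F\in C^1(\T^n)$,
\[
\Big|\E_x\sum_kw(X^k_t)\cdot\partial_kF(X_t)\Big|\le C_{\eps,t,\mathcal K}\|F\|_\infty+\eps\sum_k\|\partial_kF\|_\infty .
\]
\end{lem}

For a function of a neighborhood measure, the absolute value can be moved inside the sum.

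\begin{prop}\label{prop:avg}
Suppose that Assumption \ref{ass:H} holds and that $b\in\Bc_L$ is smooth. Let $f:\T\times\Mc_K\to\R$ be smooth and $1$-Lipschitz. Fix $i$ and set $F(x)=f(x_i,\sum_k\xi_{ik}\delta_{x_k})$. For all $\tau\in(0,1/2]$ and $0\le s\le t\le T$,
\[
\sum_k\E\Big|\int_s^t\partial_kF(X_r)\,dr\Big|\le C\tau^{1/3}+C_\tau\big(\|f\|_\infty+D^{-1/6}\big).
\]
\end{prop}

The constants do not depend on higher derivatives of $b$ or $f$. This allows us to drop smoothness.

\begin{thm}\label{thm:stab}
Suppose that Assumption \ref{ass:H} holds. For every $\eps>0$ there is $\delta>0$, depending only on $\eps,d,m,T,K,L,\sigma$, with the following property. If $D\ge1/\delta$ and $b,b'\in\Bc_L$ satisfy $\|b-b'\|_\infty<\delta$, then
\[
\E\big|\eta^{n,b}_t(\varphi)-\eta^{n,b'}_t(\varphi)\big|^2\le\eps\|\varphi\|^2_{C^2}\qquad\text{for all }n,\ t\le T,\ \varphi\in C^2(\T).
\]
\end{thm}

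\subsection{Central limit theorem}

We first describe the covariance for a smooth drift $b(x,\mu)=\beta(x,\langle h,\mu\rangle)$. In \eqref{eq:graphon}, put $z^u_t=\langle h,Z^u_t\rangle$ and let $U^u$ solve
\begin{equation}\label{eq:own}
dU^u_{s,t}=\nabla_x\beta(X^u_t,z^u_t)U^u_{s,t}\,dt+\sum_l\nabla\sigma_l(X^u_t)U^u_{s,t}\,dW^l_t,\qquad U^u_{s,s}=I.
\end{equation}
The response of an observable $g$ at time $t$ to a change of $z^u$ at time $s$ is
\[
R^u_g(t,s)=\E_W\big[\nabla g(X^u_t)\,U^u_{s,t}\,\nabla_z\beta(X^u_s,z^u_s)\big].
\]
Given $(t,\varphi)$, let the row vector $\lambda^u_s$ be the sum of the Neumann series of the Volterra equation
\begin{equation}\label{eq:volterra}
\lambda^u_s=\int_0^1G_{u,v}\Big(R^v_\varphi(t,s)+\int_s^t\lambda^v_rR^v_h(r,s)\,dr\Big)dv.
\end{equation}
The series converges in every $L^p$, as shown in Appendix \ref{app:proofs}. Define
\begin{equation}\label{eq:cov}
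\begin{gathered}
\Gamma^u_t(\varphi)=\varphi(X^u_t)+\int_0^t\lambda^u_s\,h(X^u_s)\,ds,\\
\mathsf C_b(t,\varphi;t',\varphi')=\int_0^1\mathrm{Cov}\big(\Gamma^u_t(\varphi),\Gamma^u_{t'}(\varphi')\mid W\big)\,du.
\end{gathered}
\end{equation}

\begin{prop}\label{prop:smooth}
Let $b\in\Bc_L$ be smooth. For $\varphi\in C^\infty(\T)$ and $t\le T$, there are functions $\bar\Gamma^j$ of $(X^j_0,B^j,W)$ such that
\begin{equation}\label{eq:lin}
\Big\|\eta^{n,b}_t(\varphi)-\frac1{\sqrt n}\sum_j(\bar\Gamma^j-\E_W\bar\Gamma^j)\Big\|_2\le C_{b,\varphi}\,D^{-1/2}.
\end{equation}
Suppose also that Assumption \ref{ass:conv} holds. For a finite sum $S_n=\sum_a\eta^{n,b}_{t_a}(\varphi_a)$ with smooth $\varphi_a$, put $\varsigma_b^2=\sum_{a,a'}\mathsf C_b(t_a,\varphi_a;t_{a'},\varphi_{a'})$. Then
\begin{equation}\label{eq:fdd}
(\E_WS_n^2)^{1/2}\to\varsigma_b\quad\text{in }L^2,\qquad \E_We^{\mathrm iS_n}\to e^{-\varsigma_b^2/2}\quad\text{in }L^1.
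\end{equation}
\end{prop}

Formula \eqref{eq:cov} involves derivatives of $b$. The main theorem shows that it nevertheless extends continuously to all Lipschitz drifts.

\begin{thm}\label{thm:main}
Suppose that Assumptions \ref{ass:net}, \ref{ass:conv} and \ref{ass:H} hold. Let $b\in\Bc_L$ and $r>d/2+2$.
\begin{enumerate}[(i)]
\item If smooth drifts $b_k\in\Bc_L$ converge uniformly to $b$, then $\mathsf C_{b_k}(t,\varphi;t',\varphi')$ converges in $L^1$ for all $t,t'$ and all smooth $\varphi,\varphi'$. The limit $\mathsf C_b$ does not depend on the sequence.
\item There is a random element $\eta$ of $C([0,T];H^{-r}(\T))$ which, given $W$, is centered Gaussian with covariance $\mathsf C_b$. For every bounded Lipschitz function $\Phi$ on this space,
\[
\E_W\Phi(\eta^{n,b})\longrightarrow\E_W\Phi(\eta)\qquad\text{in probability.}
\]
\item The fluctuations are asymptotically a sum of one-particle terms: for smooth $\varphi$,
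\[
\eta^{n,b}_t(\varphi)-\sum_j\E\big[\eta^{n,b}_t(\varphi)\mid X^j_0,B^j,W\big]\longrightarrow0\qquad\text{in }L^2.
\]
\end{enumerate}
For smooth $b$, parts (ii) and (iii) hold without Assumption \ref{ass:H}.
\end{thm}

\begin{rem}
The law of $\eta$ is the same for dense and sparse approximations of a graphon. In case (ii) of Assumption \ref{ass:conv} it is the limit obtained on the complete graph. Thus, for \eqref{eq:sys}, degree thresholds such as the one in \cite{SY} concern only the centering. Under Assumption \ref{ass:conv}, which imposes no rate, the conditional mean cannot in general be replaced by its limit.
\end{rem}

\subsection{The condition on the common noise}

\begin{prop}\label{prop:generic}
For every $d\ge1$ and $m\ge2$, the tuples $(\sigma_1,\dots,\sigma_m)$ satisfying Assumption \ref{ass:H} form a dense $G_\delta$ subset of $C^\infty(\T;\R^d)^m$.
\end{prop}

The assumption cannot be omitted. The theorem fails without common noise, and also with additive common noise.

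\begin{prop}\label{prop:counter}
Let $d=1$ and $\xi_{ij}=1/n$, and let the initial positions be uniform. Let $\sigma$ be constant, possibly zero, and put $b(x,\mu)=|\langle e^{\mathrm i\,\cdot},\mu\rangle|\sin2x$. For $t>0$, the conditional law of $\eta^{n,b}_t(\cos2\,\cdot)$ given $W$ converges in probability. With positive probability, the limit is not Gaussian.
\end{prop}

\appendix

\section{Proofs}\label{app:proofs}

We use two elementary estimates repeatedly. Suppose that
\[
V_t=S_t+\int_s^t(\alpha_r+g_r)\,dr+\int_s^t\alpha'_r\,dW_r,\qquad|\alpha_r|+|\alpha'_r|\le C|V_r|.
\]
The Burkholder--Davis--Gundy, Minkowski and Gr\"onwall inequalities give, for $p\ge2$,
\begin{equation}\label{eq:gron}
\sup_{s\le r\le t}\|V_r\|_p\le C\sup_{s\le r\le t}\|S_r\|_p+C\int_s^t\|g_r\|_p\,dr.
\end{equation}
For bounded nonnegative vectors $y(t)$ and $a$, iteration gives, componentwise,
\begin{equation}\label{eq:iter}
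y(t)\le a+C\int_s^t\xi\,y(r)\,dr\ \text{ for all }t\quad\Longrightarrow\quad y(t)\le\Pi a.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:dense}]
Compactness follows from the Arzel\`a--Ascoli theorem. Let $k_N$ be the Fej\'er kernel. Convolution with $k_N$ preserves $\Mc_K$, contracts $\|\cdot\|$, and converges to the identity uniformly on $\Mc_K$. Its range lies in a finite-dimensional space $E$ of trigonometric polynomials.

By McShane's formula and truncation, extend each component of $b$ from $\T\times(E\cap\Mc_K)$ to $\T\times E$ with the same bound and Lipschitz constant. Mollify the extension and evaluate it at $(x,k_N*\mu)$. This gives smooth elements of $\Bc_L$ arbitrarily close to $b$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:basic}]
For (i) and the first bound in (ii), apply \eqref{eq:gron} to particle $i$, treating the contribution of its neighbors as $g$. Then apply \eqref{eq:iter}. Inserting the first bound of (ii) into \eqref{eq:jac} gives the second. The conditional versions follow from the Markov property.

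Given $W$, the inputs $(X^j_0,B^j)_j$ have a product law. The case $p=2$ of (iii) follows by tensorizing Assumption \ref{ass:net}(ii) with the Gaussian Poincar\'e inequality. For $p=4$, assume $\E_W\Psi=0$ and write $|\nabla\Psi|$ for the norm of the full gradient. Applying the same conditional inequality to $\Psi^2$ gives
\[
\E_W\Psi^4\le C\E_W[\Psi^2|\nabla\Psi|^2]+C(\E_W|\nabla\Psi|^2)^2.
\]
Hence $\E\Psi^4\le C\E|\nabla\Psi|^4$, and Minkowski's inequality gives (iii).

For (iv), we may take $b$ smooth, by (i) and Lemma \ref{lem:dense} at fixed $n$. Let $\|\varphi\|_{C^2}\le1$ and $\Psi_t=n^{-1/2}\sum_i\varphi(X^i_t)$. Then
\begin{equation}\label{eq:grad}
\sqrt n\,\nabla^j_s\Psi_t=\mathbf 1_{s\le t}\sum_i\nabla\varphi(X^i_t)J^{ij}_{s,t}.
\end{equation}
By (ii), this is bounded by $C$ in $L^4$. For $s\le t'$, its increment from $t'$ to $t$ is at most $C\sqrt{t-t'}$ in $L^4$. Now apply (iii).
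\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:hor}]
For a vector field $w$, write $w(X)=(w(X^k))_k$. For $V=(V^k)_k$, put $\tn V_p=\max_k\|V^k\|_p$. By Lemma \ref{lem:basic}(ii), every $\Fc_s$-measurable $V$ satisfies
\begin{equation}\label{eq:short}
\tn{J_{s,t}V-V}_p\le C\sqrt{t-s}\,\tn V_p.
\end{equation}

A \emph{direction of length $\tau$} is a finite sum $\hs=\sum_a\Theta_a\hs_a$. Here each $\hs_a\in L^2([0,\tau];\R^m)$ is deterministic, and each $\Theta_a$ is a polynomial in finitely many increments of $W$ on $[0,\tau]$. The Malliavin derivative with respect to $W$ in this direction is
\[
\mathcal D_\hs X_\tau=\sum_a\Theta_a\sum_l\int_0^\tau J_{s,\tau}\,\sigma_l(X_s)\,\hs_a^l(s)\,ds,
\]
and $\mathcal D_\hs X_t=J_{\tau,t}\mathcal D_\hs X_\tau$ for $t\ge\tau$.

Call a smooth field $w$ \emph{reachable} if, for all $2\le p<\infty$ and $\eps\in(0,1)$, there is a direction $\hs$ of some length $\tau\le\eps$ such that
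\begin{equation}\label{eq:reach}
\tn{\mathcal D_\hs X_\tau-w(X_\tau)}_p\le\eps.
\end{equation}
The same $\hs$ must work for all $n$, all $\xi$, all smooth $b\in\Bc_L$ and all starting points. By the Markov property, it may then be shifted to any time interval of length $\tau$.

\smallskip
\noindent\textbf{Part 1: The Lie algebra is reachable.}
By \eqref{eq:short}, extending a direction in \eqref{eq:reach} by zero to a length $\tau'\le1$ leaves an error of at most $C_w(\eps+\sqrt{\tau'})$. Hence reachable fields form a vector space. The constant direction $\tau^{-1}$ in the $l$-th coordinate gives $\mathcal D_\hs X_\tau=\sigma_l(X_\tau)+O(\sqrt\tau)$, so each $\sigma_l$ is reachable. It remains to show that $[w,\sigma_l]$ is reachable when $w$ is.

Fix $p$ and an integer $N\ge2$, and put $\delta=N^{-2}$. Choose $\hs$ of length $\tau\le\delta$ satisfying \eqref{eq:reach} with exponent $2p$ and error $\delta$. Put $\ell=\tau+\delta$ and $\Delta=W_\ell-W_\tau$. Let $\hs'$ be the shift of $\hs$ to $[\delta,\ell]$. In $\tn\cdot_{2p}$, with constants that depend on $w$ but not on $\hs$,
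\[
\mathcal D_{\hs-\hs'}X_\ell=J_{\tau,\ell}\,w(X_\tau)-w(X_\ell)+O(\delta).
\]
Equation \eqref{eq:jac}, estimate \eqref{eq:short} and It\^o's formula give
\begin{align*}
J_{\tau,\ell}\,w(X_\tau)&=w(X_\tau)+\sum_{l'}\big((\nabla\sigma_{l'})w\big)(X_\tau)\,\Delta^{l'}+O(\delta),\\
w(X_\ell)&=w(X_\tau)+\sum_{l'}\big((\nabla w)\sigma_{l'}\big)(X_\tau)\,\Delta^{l'}+O(\delta).
\end{align*}
The drift enters these expansions only through the bounds on $|b|$ and $\sum_k|A^{ik}|$. By H\"older's inequality, the direction $\mathsf g=\delta^{-1}\Delta^l(\hs-\hs')$ satisfies, in $\tn\cdot_p$,
\[
\mathcal D_{\mathsf g}X_\ell=\sum_{l'}[w,\sigma_{l'}](X_\tau)\,\frac{\Delta^{l'}\Delta^l}\delta+O(\sqrt\delta).
\]

Shift $\mathsf g$ to each of $N$ consecutive intervals of length $\ell$, and let $\bar{\mathsf g}$ be the average of these shifts. Its length is $N\ell\le2/N$. Let $\Delta_1,\dots,\Delta_N$ be the corresponding copies of $\Delta$, which are independent. By \eqref{eq:short} and the $L^p$ law of large numbers,
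\begin{align*}
\mathcal D_{\bar{\mathsf g}}X_{N\ell}&=\sum_{l'}[w,\sigma_{l'}](X_{N\ell})\,\frac1N\sum_{a=1}^N\frac{\Delta_a^{l'}\Delta_a^l}\delta+O(N^{-1/2})\\
&=[w,\sigma_l](X_{N\ell})+O(N^{-1/2}).
\end{align*}
Since $N$ is arbitrary, $[w,\sigma_l]$ is reachable.

\smallskip
\noindent\textbf{Part 2: Integration by parts.}
Gaussian integration by parts gives $|\E_x\mathcal D_\hs[F(X_\tau)]|\le C_\hs\|F\|_\infty$, where $C_\hs$ is the $L^1$ norm of the Skorokhod integral of $\hs$. By Assumption \ref{ass:H}, there are finitely many reachable fields such that each $w\in\mathcal K$ is within $\eps/2$ of one of them. For each, choose a direction of length $\tau\le t$ with error at most $\eps/2$, and shift it to $[t-\tau,t]$. The chain rule then gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:avg}]
Note that $|\partial_kF|\le\kappa_{ik}$. In Parts 1--4 we show that, for every $x\in\T^n$,
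\begin{equation}\label{eq:one}
\sum_k|\E_x\partial_kF(X_\tau)|\le C\tau^{1/3}+C_\tau\big(\|f\|_\infty+D^{-1/6}\big).
\end{equation}
We drop $x$ from the notation. Put $\xi_k=\xi_{ik}$ and $\Nc=\{k\ne i:\xi_k>0\}$. Only indices in $\Nc\cup\{i\}$ contribute. Choose deterministic unit vectors $e_k$ such that the left side of \eqref{eq:one} equals $\E\sum_ke_k\cdot\partial_kF(X_\tau)$.

\smallskip
\noindent\textbf{Part 1: Splitting the displacement.}
Let $Y^k=x_k+B^k_\tau$, and let $p_k$ be its density on $\T$. In the sum of Gaussians defining $p_k$, separate the terms at distance at most $\tau^{1/3}$ from the others. This gives $|\nabla p_k|\le\tau^{-2/3}p_k+C\tau$. Define
\[
w=\frac{\sum_{k\in\Nc}\xi_kp_ke_k}{\tau+\sum_{k\in\Nc}\xi_kp_k},\qquad\chi_k=e_k-w.
\]
Then
\begin{equation}\label{eq:w}
|w|\le1,\qquad|\nabla w|\le C\tau^{-2/3},\qquad\sum_{k\in\Nc}\xi_kp_k\chi_k=\tau w.
\end{equation}
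We treat the two terms of $e_k=w(Y^k)+\chi_k(Y^k)$ separately.

The noises $B^k$ are additive, so \eqref{eq:sys} can be solved for every fixed family of continuous paths $(B^k)$, as an equation driven by $W$. For fixed paths we have, in $L^2$ with respect to $W$,
\begin{equation}\label{eq:euler}
\big\|X^k_\tau-Y^k-\sigma(Y^k)W_\tau\big\|_2\le C\tau+C\sqrt\tau\sup_{s\le\tau}|B^k_s|.
\end{equation}

\smallskip
\noindent\textbf{Part 2: The collective term.}
Put $\tau'=\tau-\tau^2$ and $\tilde w(y)=w(y-\sigma(y)W_{\tau'})$. By \eqref{eq:euler},
\[
\E|X^k_\tau-\sigma(X^k_\tau)W_{\tau'}-Y^k|\le C\tau,
\]
so $\E|\tilde w(X^k_\tau)-w(Y^k)|\le C\tau^{1/3}$. The field $\tilde w$ is $\Fc_{\tau'}$-measurable and bounded by one. Outside the event $\{|W_{\tau'}|>1\}$, which has probability at most $C\tau$, it is $C\tau^{-2/3}$-Lipschitz. It then lies in a compact set depending only on $\tau$. Condition on $\Fc_{\tau'}$ and apply Lemma \ref{lem:hor} with $t=\tau^2$ and $\eps=\tau$. We obtain
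\begin{equation}\label{eq:coll}
\Big|\E\sum_kw(Y^k)\cdot\partial_kF(X_\tau)\Big|\le C\tau^{1/3}+C_\tau\|f\|_\infty.
\end{equation}

\smallskip
\noindent\textbf{Part 3: Integration by parts in the idiosyncratic noises.}
Shift $B^k$ in the direction $s\mapsto se/\tau$, where $e\in\R^d$. The derivative of $Y^k$ is $e$, and that of $X^j_\tau$ is $\tau^{-1}\int_0^\tau J^{jk}_{s,\tau}e\,ds$. By Lemma \ref{lem:basic}(ii),
\[
\sum_{j,k}\kappa_{ij}\|J^{jk}_{s,\tau}-\delta_{jk}I\|_2\le C\sqrt\tau.
\]
Gaussian integration by parts therefore gives
\begin{equation}\label{eq:ibp}
\E\sum_k\chi_k(Y^k)\cdot\partial_kF(X_\tau)=\sum_{k\in\Nc\cup\{i\}}\E[q_kF(X_\tau)]+O(\sqrt\tau),
\end{equation}
where $q_k=\chi_k(Y^k)\cdot B^k_\tau/\tau-\operatorname{div}\chi_k(Y^k)$. Each $q_k$ is a centered function of $B^k$ alone, and $\|q_k\|_2\le c:=C\tau^{-2/3}$, with $c\ge1$. The term $k=i$ in \eqref{eq:ibp} is at most $c\|f\|_\infty$ in absolute value. By \eqref{eq:w}, every Lipschitz $g$ satisfies
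\begin{equation}\label{eq:neutral}
\Big|\sum_{k\in\Nc}\xi_k\E[q_kg(Y^k)]\Big|=\tau\Big|\int_\T w\cdot\nabla g\Big|\le C\tau\,\mathrm{Lip}(g).
\end{equation}

\smallskip
\noindent\textbf{Part 4: Resampling a few neighbors.}
We claim that
\begin{equation}\label{eq:res}
\Big|\sum_{k\in\Nc}\E[q_kF(X_\tau)]\Big|\le c\,\big(C\tau+C_\tau D^{-1/6}\big).
\end{equation}
Together with \eqref{eq:coll} and \eqref{eq:ibp}, this proves \eqref{eq:one}.

Let $\bar F$ be the expectation of $F(X_\tau)$ over $W$, viewed as a function of the paths $(B^k)$. Suppose that two families of paths agree outside a set $S\subset\Nc$, and call the solutions $X^+$ and $X^-$. Apply \eqref{eq:gron} and \eqref{eq:iter} to the particles outside $S$, using $\|\delta_y-\delta_{y'}\|\le2$ for those in $S$. This gives
\begin{equation}\label{eq:indirect}
\|X^{j,+}_\tau-X^{j,-}_\tau\|_2\le C\tau\sum_{k\in S}\Pi_{jk},\qquad j\notin S.
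\end{equation}
In particular, the oscillation $o_k$ of $\bar F$ in the $k$-th path is at most $2\xi_k+C\tau(\kappa\Pi)_{ik}$. Thus $\sum_{k\in\Nc}o_k\le C$.

Let $q_k^\pm$ be the positive and negative parts of $q_k$, and put
\[
\pi_k^\pm=1+(q_k^\pm-\E q_k^\pm)/c.
\]
These are probability densities for $B^k$, with $\|\pi^\pm_k-1\|_2\le1$ and $\pi^+_k-\pi^-_k=q_k/c$. For $\theta\in[0,1]$, let $P^\pm_\theta$ have density $\prod_{k\in\Nc}(1+\theta(\pi_k^\pm-1))$ with respect to the law $P_0$ of $(B^k)_k$. Put $M_\pm(\theta)=\int\bar F\,dP^\pm_\theta$. The sum in \eqref{eq:res} equals $c\,(M_+'(0)-M_-'(0))$.

We have $M'_\pm(\theta)=\sum_{k\in\Nc}\int g_k^\pm\,dP^\pm_\theta$, where $g_k^\pm$ is the Wiener integral of $\bar F\,(\pi_k^\pm-1)$ over the $k$-th path. Note that $|g^\pm_k|\le o_k$. For $\theta\le D^{-2/3}$, the $L^1$ distance between $P^\pm_\theta$ and $P_0$ is at most
\[
\big((1+\theta^2)^{KD}-1\big)^{1/2}\le CD^{-1/6}.
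\]
So $M'_\pm$ varies by at most $CD^{-1/6}$ on this range. From now on take $\theta=D^{-2/3}$. Since $M_+(0)=M_-(0)$,
\begin{equation}\label{eq:diffq}
|M_+'(0)-M_-'(0)|\le\theta^{-1}|M_+(\theta)-M_-(\theta)|+CD^{-1/6}.
\end{equation}

We couple $P^+_\theta$ and $P^-_\theta$, independently of $W$. Put each $k\in\Nc$ in a random set $S$ independently with probability $\theta$. For $k\in S$, draw $B^{k,\pm}$ independently with densities $\pi^\pm_k$. For the other indices, use the same Brownian path in both systems. Set
\[
\nu=\sum_{k\in S}\xi_k\big(\delta_{Y^{k,+}}-\delta_{Y^{k,-}}\big).
\]
The function $f$ is $1$-Lipschitz, and the map $y\mapsto y+\sigma(y)W_\tau$ is $(1+C|W_\tau|)$-Lipschitz. Hence
\begin{align*}
|F(X^+_\tau)-F(X^-_\tau)|\le{}&\sum_{j\notin S}\kappa_{ij}|X^{j,+}_\tau-X^{j,-}_\tau|
+\sum_\pm\sum_{k\in S}\xi_k\big|X^{k,\pm}_\tau-Y^{k,\pm}-\sigma(Y^{k,\pm})W_\tau\big|\\
&+(1+C|W_\tau|)\,\|\nu\|.
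\end{align*}
The first sum has expectation at most $C\tau\theta$ by \eqref{eq:indirect}. So does the second, by \eqref{eq:euler} and the Cauchy--Schwarz bound $\E[\pi_k^\pm\sup_{s\le\tau}|B^k_s|]\le C\sqrt\tau$.

For the last term, \eqref{eq:neutral} gives $\|\E\nu\|\le C\tau\theta$. The total variation of $\nu-\E\nu$ has expectation at most $4K\theta$. For $|g|\le1$, independence gives
\[
\mathrm{Var}\langle g,\nu\rangle\le4\theta\sum_k\xi_k^2\le4K\theta/D.
\]
Using a finite $\tau$-net, in the uniform norm, of the test functions defining $\|\cdot\|$, we obtain
\[
\E\|\nu\|\le C\tau\theta+C_\tau\sqrt{\theta/D}=\theta\,\big(C\tau+C_\tau D^{-1/6}\big).
\]
Inserting these bounds into \eqref{eq:diffq} proves \eqref{eq:res}.

\smallskip
\noindent\textbf{Part 5: Time averages.}
For $r\ge\tau$, write $\partial_kF(X_r)=\E[\partial_kF(X_r)\mid\Fc_{r-\tau}]+\zeta^k_r$. By the Markov property, \eqref{eq:one} bounds the sum over $k$ of the norms of the first terms. The variables $\zeta^k_r$ are bounded by $2\kappa_{ik}$, and they are orthogonal at times more than $\tau$ apart. Their time integral therefore has $L^2$ norm at most $C\kappa_{ik}\sqrt\tau$. Times $r<\tau$ contribute at most $\kappa_{ik}\tau$. Summing over $k$ completes the proof.
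\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
By Lemmas \ref{lem:dense} and \ref{lem:basic}(i), applied at fixed $n$, we may assume that $b$ and $b'$ are smooth. Primes refer to the system with drift $b'$. Let $\|\varphi\|_{C^2}\le1$.

\smallskip
\noindent\textbf{Part 1: The coefficients of the Jacobians.}
Put
\[
\mathfrak e=\max_i\sup_{s\le t\le T}\sum_k\E\Big|\int_s^t(A^{ik}_r-A'^{ik}_r)\,dr\Big|.
\]
Fix $\gamma>0$ and a finite $\gamma$-net of $\Bc_L$ made of smooth drifts. Choose $\tilde b$ in the net with $\|b-\tilde b\|_\infty\le\gamma$. Split $A^{ik}-A'^{ik}$ into the derivative of $b-\tilde b$ along $X$, the derivative of $\tilde b-b'$ along $X'$, and the difference of the derivatives of $\tilde b$ along $X$ and $X'$.

Proposition \ref{prop:avg} applies to the first two terms, componentwise and after division by $2L$. By Lemma \ref{lem:basic}(i), the third has $L^1$ norm at most $C_\gamma\kappa_{ik}\delta$. Therefore
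\begin{equation}\label{eq:e}
\mathfrak e\le C\tau^{1/3}+C_\tau(\gamma+\delta+\delta^{1/6})+C_\gamma\delta.
\end{equation}
The integrals in the definition of $\mathfrak e$ are bounded by $C\kappa_{ik}$. Interpolation and H\"older's inequality in $k$ give
\begin{equation}\label{eq:e4}
\sum_k\Big\|\int_s^t(A^{ik}_r-A'^{ik}_r)\,dr\Big\|_4\le C\mathfrak e^{1/4}.
\end{equation}

\smallskip
\noindent\textbf{Part 2: The Jacobians.}
Fix $s$. The difference $J-J'$ solves \eqref{eq:jac} with zero initial value and the additional source
\[
S^{ij}_t=\sum_k\int_s^t(A^{ik}_r-A'^{ik}_r)J'^{kj}_{s,r}\,dr+\sum_l\int_s^t\big(\nabla\sigma_l(X^i_r)-\nabla\sigma_l(X'^i_r)\big)J'^{ij}_{s,r}\,dW^l_r.
\]
Cut $[s,T]$ into intervals $I$ of length $\ell\le1$, with a possibly shorter last one. On each complete interval contained in $[s,t]$, freeze $J'$ at the left endpoint. Bound the remaining piece directly. By Lemma \ref{lem:basic}(i) and (ii),
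\[
\sup_t\|S^{ij}_t\|_2\le C(\sqrt\ell+\delta)\,\Pi_{ij}+C\sum_I\sum_k\Big\|\int_I(A^{ik}_r-A'^{ik}_r)\,dr\Big\|_4\Pi_{kj}.
\]
Using \eqref{eq:gron}, \eqref{eq:iter} and \eqref{eq:e4}, we obtain
\begin{equation}\label{eq:Jdiff}
\max_i\sum_j\|J^{ij}_{s,t}-J'^{ij}_{s,t}\|_2\le C\big(\sqrt\ell+\delta+\mathfrak e^{1/4}/\ell\big).
\end{equation}

\smallskip
\noindent\textbf{Part 3: The fluctuations.}
Put
\[
y_j(s)=\sum_i\big(\nabla\varphi(X^i_t)J^{ij}_{s,t}-\nabla\varphi(X'^i_t)J'^{ij}_{s,t}\big).
\]
Then $\|y_j(s)\|_2\le C$, and $n^{-1}\sum_j\|y_j(s)\|_2$ obeys the bound in \eqref{eq:Jdiff}. By \eqref{eq:grad} and Lemma \ref{lem:basic}(iii),
\[
\E\big|\eta^{n,b}_t(\varphi)-\eta^{n,b'}_t(\varphi)\big|^2\le C\sup_{s\le t}\frac1n\sum_j\|y_j(s)\|_2^2\le C\big(\sqrt\ell+\delta+\mathfrak e^{1/4}/\ell\big).
\]
In view of \eqref{eq:e}, it remains to choose $\ell$, $\tau$, $\gamma$ and $\delta$ small, in this order.
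\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:smooth}]
In this proof, constants may depend on $b$ and $\varphi$. Bars denote the objects in \eqref{eq:graphon} and \eqref{eq:own}--\eqref{eq:cov} for the step graphon $G^n$ and the laws $\rho^n_{\lceil nu\rceil}$. We index them by $i=\lceil nu\rceil$ and drive $\bar X^i$ by $(X^i_0,B^i,W)$. The processes $\bar X^i$ are independent given $W$.

Put $z^i_t=\langle h,Z^i_t\rangle$, and define $U^i$ by \eqref{eq:own} along $(X^i,z^i)$. Since $\sum_k\xi_{ik}^2\le K/D$, the conditional Marcinkiewicz--Zygmund inequality and \eqref{eq:gron}--\eqref{eq:iter} give
\begin{equation}\label{eq:poc}
\|X^i_t-\bar X^i_t\|_p+\|z^i_t-\bar z^i_t\|_p+\|U^i_{s,t}-\bar U^i_{s,t}\|_p\le CD^{-1/2}.
\end{equation}

\smallskip
\noindent\textbf{Part 1: Expansion over paths.}
Write
\[
a^i_g(t,s)=\nabla g(X^i_t)U^i_{s,t},\qquad\varrho^i_g(t,s)=a^i_g(t,s)\,\nabla_z\beta(X^i_s,z^i_s).
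\]
Variation of constants in \eqref{eq:jac} gives
\[
J^{ij}_{s,t}=\delta_{ij}U^i_{s,t}+\int_s^tU^i_{r,t}\,\nabla_z\beta(X^i_r,z^i_r)\sum_k\xi_{ik}\nabla h(X^k_r)J^{kj}_{s,r}\,dr.
\]
Iterating, $\sum_i\nabla\varphi(X^i_t)J^{ij}_{s,t}$ equals $a^j_\varphi(t,s)$ plus the sum over $N\ge1$ of the integrals, over $t>r_1>\dots>r_N>s$, of
\begin{equation}\label{eq:path}
\sum_{i_1,\dots,i_N}\xi_{i_1i_2}\cdots\xi_{i_Nj}\;\varrho^{i_1}_\varphi(t,r_1)\,\varrho^{i_2}_h(r_1,r_2)\cdots\varrho^{i_N}_h(r_{N-1},r_N)\;a^j_h(r_N,s).
\end{equation}
The weights sum to at most $K^N$. The Jacobians in a product belong to disjoint time intervals, so successive conditioning bounds its $L^p$ norm by $C^N$. The same holds for barred factors. It also holds when the $\bar\varrho$ are replaced by $\bar R=\E_W\bar\varrho$: use conditionally independent copies and Jensen's inequality. The simplex has volume at most $T^N/N!$. Thus this series and the Neumann series of \eqref{eq:volterra} converge in every $L^p$, uniformly in the label and the graphon.

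By \eqref{eq:poc}, putting bars on all factors of \eqref{eq:path} costs at most $C^ND^{-1/2}$ in $L^2$. Next replace every $\bar\varrho$ by $\bar R$, and let $\mathcal E_{\mathbf i}$ be the resulting change in the product indexed by $\mathbf i=(i_1,\dots,i_N)$.

Suppose that $j$ and the entries of $\mathbf i$ and $\mathbf i'$ are all distinct. Given $(X^j_0,B^j,W)$, the variables $\mathcal E_{\mathbf i}$ and $\mathcal E_{\mathbf i'}$ are then independent and centered. The other pairs $(\mathbf i,\mathbf i')$ have total weight at most $(2N)^2K^{2N}/D$. To see this, generate both paths outward from $j$: at each of the $2N$ steps, the vertices already visited carry weight at most $2N/D$. So the second replacement also costs at most $C^ND^{-1/2}$ in $L^2$.

Summing over $N$, we find
\[
\Big\|\sum_i\nabla\varphi(X^i_t)J^{ij}_{s,t}-\bar a^j_\varphi(t,s)-\int_s^t\bar\lambda^j_r\,\bar a^j_h(r,s)\,dr\Big\|_2\le CD^{-1/2}.
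\]
The processes $\bar z$ and $\bar\lambda$ are functions of $W$. The two subtracted terms therefore add up to $\nabla^j_s\bar\Gamma^j_t(\varphi)$, and Lemma \ref{lem:basic}(iii) gives \eqref{eq:lin}.

\smallskip
\noindent\textbf{Part 2: Convergence of the covariance.}
The conditional covariance of the sums in \eqref{eq:lin} is \eqref{eq:cov} for the step graphon. In case (ii) of Assumption \ref{ass:conv}, uniqueness shows that $\bar z^i$ is the field for $G\equiv1$. The same then holds for $\bar R^i$ and $\bar\lambda^i$, so this covariance equals $\mathsf C_b$.

In case (i), let $\mathsf G_n$ and $\mathsf G$ be the integral operators of $G^n$ and $G$. They have norm at most $K$ on every $L^p$, and
\[
\|(\mathsf G_n-\mathsf G)g\|_{L^1}\le4\|G^n-G\|_\square\|g\|_\infty.
\]
Hence $\mathsf G_n\to\mathsf G$ strongly on $L^p([0,1]\times\Omega)$ for $p<\infty$. For each $u$, couple $\rho^n_{\lceil nu\rceil}$ and $\rho_u$ optimally, and drive the two graphon systems by the same noises. Gr\"onwall's inequality gives convergence of $\bar X$ and $\bar z$ in $L^2([0,1]\times\Omega)$. The moment bounds extend this to every $L^p$.

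Convergence of $\bar U$ and $\bar R$ follows from \eqref{eq:gron}. By H\"older's inequality and strong convergence of $\mathsf G_n$, each term of the Neumann series converges. The tails are uniformly small. Thus $\bar\Gamma\to\Gamma$ in $L^2([0,1]\times\Omega)$, and the covariances converge to $\mathsf C_b$ in $L^1$.

\smallskip
\noindent\textbf{Part 3: Normal approximation.}
Given $W$, the variables $\bar\Gamma^j$ are independent, and $\E|\bar\Gamma^j|^3\le C$. The same holds for finite sums over $(t_a,\varphi_a)$. By Lindeberg's replacement bound, the conditional characteristic function of their centered and normalized sum is within $Cn^{-1/2}$, in $L^1$, of the Gaussian one with the same conditional variance. With \eqref{eq:lin} and Part 2, this proves \eqref{eq:fdd}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let smooth $b_k\in\Bc_L$ converge uniformly to $b$. Fix a finite sum $S_n=\sum_a\eta^{n,b}_{t_a}(\varphi_a)$, and let $S^k_n$ be the same sum for $b_k$. By Theorem \ref{thm:stab},
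\begin{equation}\label{eq:approx}
\lim_{k\to\infty}\limsup_{n\to\infty}\|S_n-S_n^k\|_2=0.
\end{equation}
The map $S\mapsto(\E_WS^2)^{1/2}$ is $1$-Lipschitz on $L^2$. By \eqref{eq:fdd} and \eqref{eq:approx}, $\varsigma_{b_k}$ is Cauchy in $L^2$, and its limit $\varsigma_b$ is also the limit of $(\E_WS_n^2)^{1/2}$. In particular it does not depend on $(b_k)$. Polarization gives (i). Moreover, \eqref{eq:approx} shows that \eqref{eq:fdd} holds for $b$.

Choose $r'\in(d/2+2,r)$. Applying Lemma \ref{lem:basic}(iv) to the Fourier basis gives
\[
\E\|\eta^{n,b}_t\|^4_{H^{-r'}}\le C_{r'},\qquad\E\|\eta^{n,b}_t-\eta^{n,b}_{t'}\|^4_{H^{-r'}}\le C_{r'}|t-t'|^2.
\]
The embedding $H^{-r'}\subset H^{-r}$ is compact. By Kolmogorov's criterion, $\eta^{n,b}$ is tight in $C([0,T];H^{-r})$. By \eqref{eq:fdd}, in every limit in law $(W,\eta)$ of $(W,\eta^{n,b})$, the process $\eta$ is conditionally centered Gaussian with covariance $\mathsf C_b$.

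The convergence in (ii) follows from \eqref{eq:fdd} when $\Phi$ depends on finitely many Fourier coefficients at finitely many times. Fourier truncation and piecewise linear interpolation in time converge to the identity uniformly on compact sets. Tightness therefore extends the convergence to all bounded Lipschitz $\Phi$.

The sum in (iii) is the orthogonal projection of $\eta^{n,b}_t(\varphi)$ onto the space of sums $\sum_jg_j(X^j_0,B^j,W)$ with $\E_Wg_j=0$. So (iii) follows from \eqref{eq:lin} and \eqref{eq:approx}.

For smooth $b$ we can take $b_k=b$ in (ii) and (iii). Then Theorem \ref{thm:stab}, and with it Assumption \ref{ass:H}, is not used.
\end{proof}

\section{Generic common noise}

\begin{proof}[Proof of Proposition \ref{prop:generic}]
For a smooth field $w$, let $O(w,\eps)$ be the set of tuples whose Lie algebra contains a field at uniform distance less than $\eps$ from $w$. This set is open. Assumption \ref{ass:H} defines a countable intersection of such sets. By Baire's theorem, it suffices to show that each of them is dense.

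The image of $(\sigma_1,\sigma_2)$ is a null set of $\R^{2d}$. After subtracting small constant fields, we may therefore assume that $\sigma_1$ and $\sigma_2$ have no common zero. Cover $\T$ by finitely many small balls such that, on the closure of each, $e\cdot\sigma_1>0$ or $e\cdot\sigma_2>0$ for some constant vector $e$.

By a partition of unity and the identity $4ff'=(f+f')^2-(f-f')^2$, the field $w$ is a finite linear combination of fields $f^2c$. Here $f$ is smooth and compactly supported in one of the balls, and $c$ is a constant vector with $e\cdot c\ne0$. We treat these fields one after another. This is possible because the positivity conditions and the approximations already achieved survive small perturbations.

Suppose, say, that $g=e\cdot\sigma_1>0$ on the ball. Let $N$ be a large multiple of $4$. In coordinates on the ball, set
\[
\sigma_2^\omega=\sigma_2+\omega^{1-N}g^{-N-1/2}f\,\cos(\omega\,e\cdot x)\,c.
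\]
Then $\sigma_2^\omega\to\sigma_2$ in $C^{N-2}$ as $\omega\to\infty$. Write $\mathrm{ad}=[\sigma_1,\cdot\,]$. The leading terms of its powers arise when every derivative falls on the cosine:
\begin{align*}
P&:=\omega^{-1}\,\mathrm{ad}^N\sigma^\omega_2=g^{-1/2}f\cos(\omega\,e\cdot x)\,c+E_1,\\
Q&:=\omega^{-2}\,\mathrm{ad}^{N+1}\sigma^\omega_2=-g^{1/2}f\sin(\omega\,e\cdot x)\,c+E_2.
\end{align*}
The errors $E_1,E_2$ are $O(1/\omega)$ in $C^0$ and $O(1)$ in $C^1$. Since $\cos^2+\sin^2=1$,
\[
\omega^{-1}[P,Q]=-(e\cdot c)f^2c+O(1/\omega)
\]
uniformly. So, for large $\omega$, the perturbed Lie algebra approximates $f^2c$ to any given accuracy. As $N$ is arbitrary, the perturbation can be made arbitrarily small in $C^\infty$.
\end{proof}

\section{Additive common noise}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
Put $\bar X^j_t=X^j_0+B^j_t+\sigma W_t$. Let $m^n_t$ and $\bar m^n_t$ be the averages over $j$ of $e^{\mathrm iX^j_t}$ and $e^{\mathrm i\bar X^j_t}$. We have
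\[
X^j_t-\bar X^j_t=\int_0^t|m^n_s|\sin(2X^j_s)\,ds,\qquad\|\bar m^n_s\|_p=O(n^{-1/2}).
\]
By Gr\"onwall's inequality, $m^n_t$ and $X^j_t-\bar X^j_t$ are $O(n^{-1/2})$ in every $L^p$. For smooth $\varphi$, Taylor's formula and the conditional law of large numbers give, in $L^2$,
\[
\frac1{\sqrt n}\sum_j\big(\varphi(X^j_t)-\varphi(\bar X^j_t)\big)=\int_0^t\sqrt n\,|m^n_s|\;\E_W\big[\varphi'(\bar X^1_t)\sin(2\bar X^1_s)\big]\,ds+o(1).
\]
For $\varphi(x)=e^{\mathrm ix}$ the conditional expectation vanishes, so $\sqrt n\,(m^n_t-\bar m^n_t)\to0$ in $L^2$. For $\varphi(x)=\cos2x$ it equals $-k(s)$, where
\[
k(s)=e^{-2(t-s)}\cos\big(2\sigma(W_t-W_s)\big).
\]

Given $W$, apply the central limit theorem in $L^2([0,t];\mathbb C)\times\R$. The pair
\[
\Big(\sqrt n\,\bar m^n,\ n^{-1/2}\sum_j\cos(2\bar X^j_t)\Big)
\]
converges to a centered Gaussian pair $(\zeta,N)$ with $\E_W|\zeta_s|^2=1$. Rotation invariance makes the first and second Fourier modes uncorrelated, so $\zeta$ and $N$ are conditionally independent. Hence the conditional law of $\eta^{n,b}_t(\cos2\,\cdot)$ converges to that of
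\[
N-\int_0^tk(s)\big(|\zeta_s|-\E_W|\zeta_s|\big)\,ds.
\]

With positive probability, $k>0$ on $[0,t]$. On that event, the conditional law of $\int_0^tk(s)|\zeta_s|\,ds$ is carried by $[0,\infty)$ and is not a point mass, so it is not Gaussian. By Cram\'er's decomposition theorem, a sum of two independent variables is Gaussian only if both are. The limit is therefore not Gaussian.
\end{proof}

\end{document}
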